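\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Hu}{{\cal H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}\newcommand{\cM}{{\cal M}}\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}\newcommand{\cP}{{\cal P}}\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-convergence of minimizing movements\\ for the Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every dimension $n\ge2$ the implicit time discretization of the Mumford-Shah gradient flow can fail to converge for a bounded initial datum of finite energy. In the plane the discontinuity set of the datum is a countable union of disjoint circles, and the jump is at least one. The datum has a continuum of minimizing movements, all with the same fixed discontinuity set. One is almost stationary, another is almost the heat flow of the uncracked domain, and only one of the family solves the Neumann problem in the variational sense. The obstruction does not depend on the scheme: every approximation which is continuous in the datum and gives the expected answer for smooth discontinuity sets diverges on some datum of finite energy.

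\medskip\noindent{\bf Key words:} free-discontinuity problems, minimizing movements, non-uniqueness, Neumann sieve
\end{abstract}

\section{Introduction}

The Mumford-Shah functional \cite{MS} is defined, for $u\in SBV(\Om)$ and $\Om\subset\R^n$, by
$$
F_{\beta,g}(u)=F_0(u)+\beta\int_\Om(u-g)^2\,dx,\qquad
F_0(u)=\int_\Om|\nabla u|^2\,dx+{\cal H}^{n-1}(S_u),
$$
where $S_u$ is the discontinuity set of $u$ and $\nabla u$ its approximate gradient (see \cite{AFP}). The minimizers are by now well understood in the plane, where the conjecture of Mumford and Shah has recently been proved \cite{Dea}. Much less is known about the gradient flow of $F_0$. Following De Giorgi \cite{DG,Amb}, one fixes a time step $\delta$, minimizes $F_{1/\delta,g}$ repeatedly with $g$ equal to the previous minimizer, and lets $\delta\to0$. The limits along subsequences are called minimizing movements. They exist for every bounded datum of finite energy. The basic questions are whether the limit is unique, and whether it solves the heat equation with Neumann conditions on its discontinuity set.

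In dimension one, where finite energy allows only finitely many jumps, Gobbino \cite{Gob} constructed and described the flow by means of a different approximation. In higher dimensions Morini \cite{Mor} used global calibrations to answer both questions positively for piecewise smooth data whose discontinuity set consists of finitely many smooth closed hypersurfaces: for an initial interval of time this set stays fixed, and the flow is the Neumann heat flow in its complement. Variants in which the crack is not allowed to recede have been studied in \cite{CD,DMT,BM}. To our knowledge, the two questions have remained open for general data of finite energy when $n\ge2$.

We show that both have a negative answer, even when the discontinuity set does not move and the jump stays away from zero. In the plane our result is the following (see Theorems \ref{main} and \ref{MM}):

\medskip\noindent{\it Let $f:\Om\to[0,1]$ be non-constant, and let $T,\eta>0$. There is a bounded $u_0\in SBV(\Om)$, with $F_0(u_0)<\infty$ and $\|u_0-f\|_{L^2}\le\eta$, whose discontinuity set $\Gamma$ is a countable union of disjoint circles and which has a continuum of minimizing movements. All of them have discontinuity set $\Gamma$ at all times, and any two of them differ at arbitrarily small times. On $[0,T]$ one of them stays within $L^2$-distance $\eta$ of $f$, and another within distance $\eta$ of the heat flow of $f$ in $\Om$. Exactly one member of the family is a variational solution of the Neumann problem; the others have infinite slope at almost every time.}\medskip

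In particular those other movements are not curves of maximal slope for the local slope of $F_0$, in the sense of \cite{AGS}. One might hope to cure this by changing the time steps, or by regularizing the functional. The main theorem shows that this is impossible:

\medskip\noindent{\it For every approximation scheme which, for each value of its parameter, depends continuously on the datum in $L^2$, and which converges to the Neumann heat flow in the situation of \cite{Mor}, there is a datum $u_0$ with the properties above.}\medskip

Thus no flow on the data of finite energy extends Morini's flow and is a pointwise limit of continuous maps.

We briefly describe the proof. Consider a small disc, which we call a gate, placed in the gap between two cracks. If we lower the datum on the gate by an arbitrarily small constant $\eps$, its boundary becomes a crack, and by \cite{Mor} the scheme treats the gate as a perfect insulator once $\delta$ is small. We fix such a $\delta$. We then reopen the gate by a modification too small in $L^2$ for this $\delta$ to notice: we replace its boundary by a fine necklace of discs, whose narrow gaps have a large total conductance $\kappa$. This costs a length comparable to the radius of the gate, and a Dirichlet energy of order $\eps^2\kappa$, {\it however fine the necklace is}. The gaps of the necklace house the gates of the next generation. We can therefore close and reopen infinitely often at a summable cost. The gates shrink to a compact set of zero length, whose permeability to heat depends on the sequence of time steps.

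Some ingredients are classical. The necklace is a Neumann sieve in the critical regime \cite{MK,Mur}, although we prove the estimates we need. That a set of zero length may or may not transmit energy goes back to Ahlfors and Beurling \cite{AB}, and is akin to the phenomenon $H\ne W$ of \cite{Zhi}. The nested balls of Section 4 are those of the Baire category theorem. The new point is the way of switching the conductance back and forth within a bounded set of the energy.

Our data have infinitely many cracks, and the differences between the limits arise on the null set where these accumulate. We say nothing about smooth data after the first time at which the jump vanishes, nor do we exclude that every datum has at least one minimizing movement solving the Neumann problem.

Section 2 contains the definitions and the statement of Morini's theorem. Section 3 contains the estimates on necklaces and gates. The datum is constructed in Section 4 for an abstract scheme, and Section 5 applies the result to minimizing movements.

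\section{Preliminary Results}

Unless otherwise stated, $\Om\subset\R^2$ is a bounded connected open set with smooth boundary, and $\|\cdot\|$ is the norm of $L^2(\Om)$. We set
$$
\cB=\{v\in L^2(\Om):|v|\le2\},\qquad \cC=C([0,\infty);L^2(\Om)),\qquad
\|u\|_T=\max_{0\le t\le T}\|u(t)\|,
$$
and give $\cC$ the topology of locally uniform convergence. Discs are always closed.

We use Ambrosio's compactness theorem \cite[Theorems 4.7 and 4.8]{AFP}: the sets $\{v\in\cB\cap SBV(\Om):F_0(v)\le c\}$ are compact in $L^2(\Om)$. We also use that if $K$ is closed and $\Hu(K)<\infty$, then a bounded function in $H^1(\Om\setminus K)$ belongs to $SBV(\Om)$ and its discontinuity set lies in $K$ up to a null set \cite[Proposition 4.4]{AFP}.

For an open set $G$, let $e^{t\Delta_G}$ be the Neumann heat semigroup, associated with the form $\int_G|\nabla v|^2$ on $H^1(G)$. For $h\in H^1(G)$, the function $u=e^{t\Delta_G}h$ is the unique {\it variational solution}, that is, the unique $u\in L^\infty(0,\infty;H^1(G))$ with $\partial_tu\in L^2$, $u(0)=h$ and
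\begin{equation}\label{weak}
\int_G(\partial_tu\,\phi+\nabla u\cdot\nabla\phi)\,dx=0
\qquad\text{for all }\phi\in H^1(G)\text{ and a.e. }t.
\end{equation}
The semigroup is a contraction in $L^2$ and satisfies the maximum principle. By the spectral theorem, $\|e^{t\Delta_G}\phi-\phi\|_{L^2(G)}\le\sqrt t\,\|\nabla\phi\|_{L^2(G)}$. Hence
\begin{equation}\label{slow}
\|e^{t\Delta_G}h-\phi\|_{L^2(G)}\le\|h-\phi\|_{L^2(G)}+\sqrt t\,\|\nabla\phi\|_{L^2(G)}
\qquad\text{for }\phi\in H^1(G).
\end{equation}

\begin{definition}
A function $v\in\cB$ is a {\it regular datum} if there are finitely many disjoint discs $D\subset\Om$, with complement $G$ in $\Om$, such that:
\begin{itemize}
\item[i)] $v$ is a constant $c_D$ on each $D$;
\item[ii)] $v|_G\in C^\infty(\overline G)$ and $\partial_\nu v=0$ on $\partial G$;
\item[iii)] $e^{t\Delta_G}v\ne c_D$ at every point of $\partial D$, for every $D$ and every $t\ge0$.
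\end{itemize}
We denote by $U[v]\in\cC$ the curve equal to $e^{t\Delta_G}v$ on $G$ and to $c_D$ on each $D$.
\end{definition}

\begin{definition}\label{adm}
A {\it scheme} is a family $(\cS_\delta)_{\delta>0}$ of maps from $\cB$ to the nonempty subsets of $\cC$. It is {\it admissible} if, for every regular datum $v$ and all $T,\eta>0$, the following holds for every sufficiently small $\delta$: there is $\rho>0$ such that
$$
w\in\cB,\quad\|w-v\|<\rho,\quad u\in\cS_\delta(w)\quad\Longrightarrow\quad\|u-U[v]\|_T<\eta .
$$
The set $\cL(u_0)$ of {\it limits} of the scheme consists of all limits in $\cC$ of sequences $u_k\in\cS_{\delta_k}(u_0)$ with $\delta_k\to0$.
\end{definition}

The radius $\rho$ may depend on $\delta$ in any way. Thus a family of continuous maps $\cS_\delta:\cB\to\cC$ such that $\cS_\delta(v)\to U[v]$ for all regular data is admissible.

The following is a particular case of \cite[Theorem 4.3]{Mor}, in the numbering of the arXiv version. It is used only in Section 5.

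\begin{theorem}[Morini]\label{morini}
Let $\Gamma$ be the union of the boundaries of finitely many disjoint discs in $\Om$, and let $L,S>0$. There is $\beta_0$ with the following property. If $\beta\ge\beta_0$, $\|g\|_{W^{1,\infty}(\Om\setminus\Gamma)}\le L$ and $|g^+-g^-|>S$ on $\Gamma$, then the unique minimizer of $F_{\beta,g}$ in $SBV(\Om)$ is the solution of
$$
\Delta u=\beta(u-g)\ \text{ in }\Om\setminus\Gamma,\qquad
\partial_\nu u=0\ \text{ on }\partial\Om\cup\Gamma.
$$
\end{theorem}

\section{Technical Estimates}

\subsection{Necklaces}

Let $P$ be a disc of radius $R$, let $\kappa>0$, and let $N\ge\max\{8,10\kappa\}$ be an integer. Let $\Pi$ be a solid regular $N$-gon concentric with $P$, with vertices $x_1,\dots,x_N$, side $2a$ and circumradius $R-2a$. Then $Na\le\pi R$. Set
$$
d(x)={\rm dist}(x,\Pi),\qquad \ell=a\,\frac\kappa N,\qquad \gamma=a\,\frac{\kappa^2}{N^2},
$$
so that $\gamma\le\ell/10\le a/100$.

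The {\it beads} are the discs $B_i$ with centre $x_i$ and radius $a-\gamma$. Their union $\cN=\cN(P,\kappa,N)$ is the {\it necklace}. Consecutive beads are at distance $2\gamma$, and non-consecutive vertices are at distance at least $4a\cos(\pi/8)>3a$. Let $\tilde P_i$ be the disc of radius $\gamma$ centred at the midpoint of the $i$-th side; it is tangent to two beads. All these discs lie in the interior of $P$. Moreover
\begin{equation}\label{sizes}
\sum_i{\rm rad}\,B_i\le\pi R,\qquad
\sum_i{\rm rad}\,\tilde P_i\le\frac R2,\qquad
|\cN|+|P\setminus\Pi|\le\frac{cR^2}N.
\end{equation}
In this subsection $c$ denotes absolute constants.

\begin{lemma}\label{neck}
The following properties hold.
\begin{itemize}
\item[i)] There is a function $\zeta$ with values in $[0,1]$, smooth on the closure of $\R^2\setminus\cN$ and supported in the interior of $P$, such that $\zeta=1$ on $\{d\le\ell/2\}\setminus\cN$, $\partial_\nu\zeta=0$ on $\partial\cN$, and
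$$\int_{\R^2\setminus\cN}|\nabla\zeta|^2\,dx\le c\kappa.$$
\item[ii)] If $w\in H^1({\rm int}\,P\setminus\cN)$ and $w_i$ is the mean of $w$ on $\partial B_i$, then
$$\sum_i\int_{\partial B_i}|w-w_i|\,d\Hu\le cR\kappa^{-1/2}\|\nabla w\|_{L^2(P\setminus\cN)}.$$
\item[iii)] For every $\sigma>0$ there are discs $P_i$, concentric with $\tilde P_i$ and strictly smaller, and a Lipschitz function $\psi:\R^2\to[0,1]$, such that $\psi=0$ on $\Pi$, $\psi=1$ outside $P$, and
$$\int_{\R^2\setminus(\cN\cup\bigcup_iP_i)}|\nabla\psi|^2\,dx<\sigma.$$
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $|\vartheta'|\le2$. Put $\zeta^0=\vartheta(d/\ell)$. A point with $0<d\le2\ell$ whose projection on $\Pi$ is a vertex lies in the interior of a bead. Hence $\zeta^0$ is smooth on the closure of $\R^2\setminus\cN$. Above a side, at height $y\le2\ell$, the gap between the two beads has half-width
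$$
a-\sqrt{(a-\gamma)^2-y^2}\le\gamma+\frac{y^2}{a-\gamma}\le6\gamma,
$$
because $\ell^2=a\gamma$. Therefore
$$
\int_{\R^2\setminus\cN}|\nabla\zeta^0|^2\,dx\le N\cdot12\gamma\ell\cdot\frac4{\ell^2}=48\kappa.
$$

To obtain the Neumann condition, take $0<s<\gamma$. In the collar $a-\gamma\le r\le a-\gamma+s$ around each bead, replace $\zeta^0(x_i+re^{{\rm i}\theta})$ by $\zeta^0(x_i+\tau(r)e^{{\rm i}\theta})$. Here $\tau$ is smooth, $0\le\tau'\le2$, $\tau=a-\gamma$ near the inner end, and $\tau(r)=r$ near the outer end. The Lipschitz constant stays bounded as $s\to0$, so the energy changes by $O(s)$. For small $s$ the resulting function has all the required properties.

ii) Let $\theta_\pm$ be the directions from $x_i$ to the two adjacent vertices. Set
$$
k(\theta)=\gamma+\frac a2\min\{1,{\rm dist}(\theta,\{\theta_+,\theta_-\})\}^2,\qquad
\Psi(s,\theta)=x_i+(a-\gamma+sk(\theta))e^{{\rm i}\theta}.
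$$
Let $A_i$ be the image under $\Psi$ of the cylinder $(0,1)\times{\mathbb S}^1$. Since $(1+\alpha^2/2)\cos\alpha\le1$ for $|\alpha|\le\pi/2$, the points of $A_i$ are closer to $x_i$ than to the adjacent vertices. They are also within distance $3a/2$ of $x_i$. So the sets $A_i$ are pairwise disjoint and contained in $P\setminus\cN$.

We have $|D\Psi|\le ca$ and $|\det D\Psi|\ge ak/2$. Apply the trace and Poincar\'e inequalities in $W^{1,1}$ of the cylinder to $w\circ\Psi$, and then the Cauchy-Schwarz inequality:
$$
\int_{\partial B_i}|w-w_i|\,d\Hu\le ca^2\iint|\nabla w|\circ\Psi\,ds\,d\theta
\le ca\Big(\int_{{\mathbb S}^1}\frac ak\,d\theta\Big)^{1/2}\|\nabla w\|_{L^2(A_i)}.
$$
The integral of $a/k$ is at most $c\sqrt{a/\gamma}=cN/\kappa$. Summing over $i$, we obtain the bound $ca(N/\kappa)^{1/2}N^{1/2}\|\nabla w\|_{L^2(P\setminus\cN)}$, and $Na\le\pi R$.

iii) The beads and the discs $\tilde P_i$ form a closed chain of tangent discs covering $\partial\Pi$. As $s\to0$, the part of $\{0<d<s\}$ outside this chain consists of $2N$ cusps, of total area $O(s^3)$. On the complement of the chain, the energy of $\psi=\min\{d/s,1\}$ is therefore $O(s)$. Fix $s$ so small that it is less than $\sigma$, and then shrink the discs $\tilde P_i$ slightly.
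\end{proof}

\subsection{Estimates for the heat flow}

In this subsection $G$ is the complement in $\Om$ of finitely many disjoint discs. The first estimate says that necklaces with large $\kappa$ are almost transparent.

\begin{lemma}\label{transp}
Let $h\in C^\infty(\overline G)$ with $\partial_\nu h=0$ on $\partial G$, let $\cP$ be a finite family of disjoint discs in $G$, and let $T>0$. Set $\hat G=G\setminus\bigcup_{P\in\cP}\cN(P,\kappa,N)$. Then
$$
\max_{0\le t\le T}\|e^{t\Delta_{\hat G}}h-e^{t\Delta_G}h\|^2_{L^2(\hat G)}\le M\Big(\frac1\kappa+\frac1N\Big),
$$
where $M$ is independent of $\kappa$ and $N$.
\end{lemma}

\begin{proof}
Put $u=e^{t\Delta_G}h$. We have $|\Delta u|\le\|\Delta h\|_\infty$, so $\nabla u$ is bounded by the $W^{2,p}$ estimates. The function $w=e^{t\Delta_{\hat G}}h-u$ satisfies $w(0)=0$ and $|w|\le2\|h\|_\infty$.

Let $B$ range over the beads, let $\nu$ be the outer normal of $B$, and let $w_B$ be the mean of $w$ on $\partial B$. Using \eqref{weak} in $\hat G$ with $\phi=w$, we get
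\begin{align*}
\frac12\frac d{dt}\int_{\hat G}w^2+\int_{\hat G}|\nabla w|^2
&=-\int_{\hat G}(w\Delta u+\nabla u\cdot\nabla w)=\sum_B\int_{\partial B}w\,\partial_\nu u\\
&=\sum_B\int_{\partial B}(w-w_B)\,\partial_\nu u+\sum_Bw_B\int_B\Delta u.
\end{align*}
By Lemma \ref{neck} ii) and \eqref{sizes}, this is at most $M'\kappa^{-1/2}\|\nabla w\|_{L^2(\hat G)}+M'/N$. Young's inequality and an integration in time conclude the proof.
\end{proof}

The second estimate says that a single small disc has little effect, whatever the surrounding geometry.

\begin{lemma}\label{one}
Let $P\subset G$ be a disc of radius $r<1$, and let $h\in H^1(G)$ with $|h|\le1$. Then
$$
\|e^{t\Delta_G}h-e^{t\Delta_{G\setminus P}}h\|^2_{L^2(G\setminus P)}\le4\pi r+\frac{32\pi t}{|\log r|}.
$$
\end{lemma}

\begin{proof}
Let $w$ be the difference of the two flows, so that $|w|\le2$. Let $\chi$ be the logarithmic cut-off which is $0$ on $P$ and $1$ outside the concentric disc of radius $\sqrt r$. Then $\int|\nabla\chi|^2=4\pi/|\log r|$. The function $\chi^2w$ is a test function for both flows, whence
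$$
\frac12\frac d{dt}\int\chi^2w^2=-\int\nabla w\cdot\nabla(\chi^2w)\le\int w^2|\nabla\chi|^2\le\frac{16\pi}{|\log r|}.
$$
Finally, $|\{\chi<1\}|\le\pi r$.
\end{proof}

\section{The construction}

Recall that the local slope of $F_0$ at $v$ is
$$
|\partial F_0|(v)=\limsup_{\|w-v\|\to0}\frac{(F_0(v)-F_0(w))^+}{\|w-v\|}.
$$

\begin{theorem}\label{main}
Let $(\cS_\delta)$ be an admissible scheme, let $f:\Om\to[0,1]$ be measurable and non-constant, and let $T>0$. Set $\Theta_*=\|e^{T\Delta_\Om}f-f\|>0$, and let $0<\eta<\min\{1,\Theta_*/2\}$. There exist:
\begin{itemize}
\item pairwise disjoint discs $D_i\subset\Om$, $i\in\mathbb N$, such that $\Gamma=\bigcup_i\partial D_i$ has finite length;
\item a compact set $C\subset\Om\setminus\bigcup_iD_i$ with $\Hu(C)=0$, such that the family $(D_i)$ is locally finite in $\overline\Om\setminus C$;
\item a datum $u_0\in\cB\cap SBV(\Om)$ with $F_0(u_0)<\infty$ and $\|u_0-f\|\le\eta$;
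\item a family $\cM\subset\cL(u_0)$ of curves starting from $u_0$;
\end{itemize}
with the following properties, where $G=\Om\setminus(C\cup\bigcup_iD_i)$.
\begin{itemize}
\item[(a)] Let $u\in\cM$. For all $t\ge0$ we have $u(t)=2$ on $\bigcup_iD_i$, $|u(t)|\le1$ on $G$, and $S_{u(t)}=\Gamma$ up to an $\Hu$-null set. For $t>0$, $u$ is a classical solution of $\partial_tu=\Delta u$ in $G$, with $\partial_\nu u=0$ on $\partial\Om\cup\Gamma$.
\item[(b)] $\cM$ contains the curve $u^*$ equal to $e^{t\Delta_G}u_0$ on $G$, and $\|u^*-f\|_T\le\eta$. It also contains a curve $u$ with $\|u-e^{t\Delta_\Om}f\|_T\le\eta$.
\item[(c)] For every $\theta\in[\eta,\Theta_*-\eta]$ there is $u\in\cM$ with $\|u(T)-f\|=\theta$.
\item[(d)] Two distinct curves of $\cM$ can agree only on a discrete subset of $(0,\infty)$. If $u\in\cM$ and $u\ne u^*$, then $|\partial F_0|(u(t))=\infty$ outside a discrete subset of $(0,\infty)$.
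\end{itemize}
The parameters $\delta$ along which these limits are attained can be taken from any prescribed sequence tending to zero.
\end{theorem}

\begin{proof}
Put $\lambda=\eta/10$ and $e_j=2^{-j-1}\lambda$, so that $\sum_{j\ge0}e_j=\lambda$. For $u\in\cC$ write $\Theta(u)=\|u(T)-f\|$. Fix numbers $\theta_j$, for $j\equiv2\pmod3$, having every point of $[0,\infty)$ as a limit point.

At stage $j$ we shall have two finite families of discs in $\Om$, the {\it obstacles} $\cO_j$ and the {\it gates} $\cP_j$, all these discs being pairwise disjoint. We write
$$
G_j=\Om\setminus\bigcup\cO_j,\qquad G_j'=G_j\setminus\bigcup\cP_j,\qquad Z=\bigcup\cP_0.
$$
We shall also have functions $h_j$, $\phi_j$ and an open ball $\cU_j$ of $L^2(\Om)$ such that:
\begin{itemize}
\item[(I1)] $h_j\in C^\infty(\overline{G_j})$, $\partial_\nu h_j=0$ on $\partial G_j$, $m_j\le h_j\le1$ for a constant $m_j\ge-\sum_{i<j}e_i$, and $h_j=m_j$ in a neighbourhood of every gate;
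\item[(I2)] $\phi_j:\R^2\to[0,1]$ is Lipschitz, $\phi_j=\phi_0$ outside $Z$, and $T\int_{G_j'}|\nabla\phi_j|^2<\lambda^2$;
\item[(I3)] $\cU_j$ contains the function $g_j$ equal to $h_j$ on $G_j$ and to $2$ on the obstacles.
\end{itemize}
The function $\phi_j$ will show that the flow is slow when all the gates are closed.

\begin{itemize}\item{\it Preparation.}\end{itemize}
By Vitali's covering theorem there are finitely many disjoint discs $E_k\subset\Om$ and constants $c_k\in[0,1]$ such that $\|f-\sum_kc_k1_{E_k}\|<\lambda$. Choose a smooth $h_0:\Om\to[0,1]$, compactly supported in the union of the interiors of the $E_k$, with $\|h_0-f\|<\lambda$.

Let $\cO_0=\emptyset$ and $m_0=0$, and let $\cP_0$ consist of the beads of the necklaces $\cN(E_k,\kappa,N)$. Let $\phi_0=\sum_kc_k\zeta_k$, where $\zeta_k$ is given by Lemma \ref{neck} i) and is extended to the beads as a Lipschitz function with values in $[0,1]$. We first take $\kappa$ so small that (I2) holds for every admissible $N$. We then take $N$ so large that $Z$ does not meet the support of $h_0$ and
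\begin{equation}\label{start}
|Z|<\lambda^2,\qquad\|\phi_0-f\|<\lambda.
\end{equation}
Let $\cU_0$ be any ball containing $g_0$.

\begin{itemize}\item{\it The inductive step.}\end{itemize}
Suppose that stage $j$ is given. The order of the following five choices is essential.

{\sc 1. The conductance.} By Lemma \ref{transp} we can fix $\kappa_j$ such that, for all large $N$, the domain $\hat G=G_j\setminus\bigcup_{P\in\cP_j}\cN(P,\kappa_j,N)$ satisfies
\begin{equation}\label{tr}
\max_{0\le t\le T}\|e^{t\Delta_{\hat G}}h_j-e^{t\Delta_{G_j}}h_j\|_{L^2(\hat G)}\le e_j.
\end{equation}

{\sc 2. The jump.} For each $P\in\cP_j$ choose a smooth function $b_P$, with values in $[0,1]$, equal to $1$ on $P$. We require the supports to be pairwise disjoint, contained in the interior of $G_j\cap\{h_j=m_j\}$, and contained in the concentric discs of twice the radius. For $\cA\subset\cP_j$ define
$$
v_j^\cA=g_j-\eps_j\sum_{P\in\cA}1_P-\eps_j\sum_{P\in\cP_j\setminus\cA}b_P.
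$$
Fix $\eps_j>0$ so small that $v_j^\cA\in\cU_j$ for all $\cA$ and
\begin{equation}\label{eps}
\eps_j(1+|\Om|^{1/2})\le e_j,\qquad
\eps_j^2\sum_{P\in\cP_j}\big(c\kappa_j+\|\nabla b_P\|^2\big)\le e_j,
\end{equation}
where $c$ is the constant of Lemma \ref{neck} i). We think of the gates in $\cA$ as closed.

Each $v_j^\cA$ is a regular datum, with discs $\cO_j\cup\cA$. Indeed, on the connected set $G_j\setminus\bigcup\cA$ it takes values in $[m_j-\eps_j,1]$, and it equals $m_j$ near the closed gates. Its heat flow stays at most $1$, so it never takes the value $2$ of the obstacles. By the strong maximum principle and Hopf's lemma, on the boundary of the closed gates it stays strictly above their value $m_j-\eps_j$.

{\sc 3. The closed gates.} Let $\cA_j=\cP_j$ if $j\equiv0$, and $\cA_j=\emptyset$ if $j\equiv1\pmod3$. If $j\equiv2\pmod3$, let $\cA_j$ minimize $|\Theta(U[v_j^\cA])-\theta_j|$ among the subsets $\cA$ of $\cP_j$. Set
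$$v_j=v_j^{\cA_j},\qquad U_j=U[v_j].$$

{\sc 4. The time step.} By admissibility there are $\delta_j<e_j$, taken from the prescribed sequence, and an open ball $\cU_{j+1}$ centred at $v_j$, of radius less than $e_j$, such that $\overline{\cU_{j+1}}\subset\cU_j$ and
\begin{equation}\label{see}
\|u-U_j\|_{j+1}<e_j\qquad\text{whenever }w\in\cU_{j+1}\cap\cB\text{ and }u\in\cS_{\delta_j}(w).
\end{equation}

{\sc 5. The necklaces.} Let $N$ be large. In each $P\in\cP_j$ take the necklace $\cN(P,\kappa_j,N)$, with its polygon $\Pi_P$ and the functions $\zeta_P$, $\psi_P$ of Lemma \ref{neck}. Let $\cO_{j+1}$ consist of $\cO_j$ and of all the new beads. Let $\cP_{j+1}$ consist of all the discs given by Lemma \ref{neck} iii), for a small $\sigma$. Define
$$
h_{j+1}=h_j-\eps_j\sum_{P\in\cA_j}\zeta_P-\eps_j\sum_{P\in\cP_j\setminus\cA_j}b_P,\qquad
\phi_{j+1}=\phi_j\prod_{P\in\cP_j}\psi_P.
$$
The new gates lie in the sets $\{d\le\gamma\}$, and $\gamma<\ell/2$. So (I1) holds with $m_{j+1}=m_j-\eps_j$.

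The functions $g_{j+1}$ and $v_j$ are bounded by $2$, and they differ only on the new beads and on the sets $P\setminus\Pi_P$. By \eqref{sizes}, (I3) holds for large $N$. Moreover
$$
\int_{G'_{j+1}}|\nabla\phi_{j+1}|^2\le\int_{G'_j}|\nabla\phi_j|^2
+2\sum_{P\in\cP_j}\big(\|\nabla\phi_j\|_\infty^2|P\setminus\Pi_P|+\sigma\big),
$$
so (I2) holds for large $N$ and small $\sigma$. We fix $N$ and $\sigma$ so that these requirements and \eqref{tr} are met. This completes the step.

The perturbations in the definition of $h_{j+1}$ have disjoint supports, on which $\nabla h_j=0$. By \eqref{eps} and Lemma \ref{neck} i),
\begin{equation}\label{energy}
\int_{G_{j+1}}|\nabla h_{j+1}|^2\le\int_{G_j}|\nabla h_j|^2+e_j .
\end{equation}
This is where it matters that the bound $c\kappa_j$ does not depend on $N$.

\begin{itemize}\item{\it Definition of the datum and of the limits.}\end{itemize}
Let $r_j$ be the sum of the radii of the gates in $\cP_j$. By \eqref{sizes}, $r_j\le2^{-j}r_0$, and the obstacles added at step $j$ have total radius at most $\pi r_j$. Let $(D_i)$ be the family of all obstacles and $C=\bigcap_j\bigcup\cP_j$. Then $\Hu(\Gamma)\le4\pi^2r_0$ and $\Hu(C)=0$.

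Everything added after stage $j$ lies in the gates of stage $j$. Hence $C$ does not meet the obstacles, and these are locally finite outside $C$. The open sets $G_j'$ increase to $G$, and $\Om\setminus G_j'\subset Z$.

The balls $\cU_j$ shrink to a point $u_0\in\bigcap_j\cU_j$, which is the limit both of $g_j$ and of $v_j$. By \eqref{eps} and \eqref{energy} we have $\sup_jF_0(v_j)<\infty$. Thus $u_0\in\cB\cap SBV(\Om)$ and $F_0(u_0)<\infty$. By \eqref{eps},
\begin{equation}\label{hf}
\|h_j-f\|_{L^2(G_j)}\le2\lambda.
\end{equation}
Together with \eqref{start}, this gives $\|u_0-f\|\le4\lambda$.

The flows $U_j$ satisfy
$$
F_0(U_j(t))\le F_0(v_j),\qquad\int_0^\infty\|\partial_tU_j\|^2\,dt\le F_0(v_j).
$$
By Ambrosio's theorem and the Arzel\`a-Ascoli theorem, $(U_j)$ is precompact in $\cC$. Let $\cM$ be the set of its limit points. Since $u_0\in\cU_{j+1}$ for every $j$, \eqref{see} shows that $\cM\subset\cL(u_0)$. All these curves start from $u_0$.

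\begin{itemize}\item{\it Proof of} (a).\end{itemize}
Let $u$ be the limit of a subsequence of $(U_j)$. The bounds on $u$ follow from the maximum principle. Since $U_j(t)$ is bounded in $H^1(G_j')$ uniformly in $j$ and $t$, we have $u\in L^\infty(0,\infty;H^1(G))$. Moreover $\partial_tu\in L^2$, and the derivatives converge weakly. This gives the assertion on $S_{u(t)}$.

Suppose that $\phi\in H^1(G)$ vanishes near $C$. For large $j$ it vanishes near all the gates of stage $j$, so it is a test function for $U_j$. Passing to the limit, \eqref{weak} holds for such $\phi$. Away from $C$ the boundary of $G$ is smooth, and local parabolic regularity gives the rest of (a).

\begin{itemize}\item{\it Proof of} (b).\end{itemize}
Suppose first that all the gates of stage $j$ are closed. The flow on $G_j'$ is then $e^{t\Delta_{G_j'}}h_j$. By \eqref{start} and (I2), $\|\phi_j-f\|\le2\lambda$. Using \eqref{slow}, (I2) and \eqref{hf}, we get for $t\le T$
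$$
\|e^{t\Delta_{G_j'}}h_j-f\|_{L^2(G_j')}
\le\|h_j-\phi_j\|_{L^2(G_j')}+\lambda+\|\phi_j-f\|\le7\lambda.
$$
On $\Om\setminus G_j'\subset Z$ the flow differs from $f$ by at most $2$. Hence, for every $j$,
\begin{equation}\label{closed}
\|U[v_j^{\cP_j}]-f\|_T\le9\lambda.
\end{equation}
For $j\equiv0\pmod3$, the restriction to $G_j'$ of {\it every} $\phi\in H^1(G)$ is a test function for $U_j$. Since $G_j'$ increases to $G$, each limit of this subsequence satisfies \eqref{weak} for all $\phi\in H^1(G)$. It is therefore $u^*$, and \eqref{closed} gives $\|u^*-f\|_T\le\eta$.

Suppose now that all the gates are open. By \eqref{tr} and \eqref{eps}, for $t\le T$,
$$
\|e^{t\Delta_{G_{i+1}}}h_{i+1}-e^{t\Delta_{G_i}}h_i\|_{L^2(G_{i+1})}\le2e_i.
$$
Also, $U[v_j^\emptyset]$ differs from $e^{t\Delta_{G_j}}h_j$ by at most $e_j$ in $L^2(G_j)$. We add these estimates on $\Om\setminus Z$, which is contained in every $G_i$. Recalling that $G_0=\Om$, $\|h_0-f\|<\lambda$ and $|Z|<\lambda^2$, we obtain for every $j$
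\begin{equation}\label{open}
\|U[v_j^\emptyset]-e^{t\Delta_\Om}f\|_T\le5\lambda.
\end{equation}
Any limit point of $U_j$ along $j\equiv1\pmod3$ gives the second curve in (b).

\begin{itemize}\item{\it Proof of} (c).\end{itemize}
By \eqref{closed} and \eqref{open},
$$
\Theta(U[v_j^{\cP_j}])\le\eta,\qquad\Theta(U[v_j^\emptyset])\ge\Theta_*-\eta.
$$
Close the gates of stage $j$ one at a time. Closing $P$ removes it from the domain of the heat equation, and changes the initial values elsewhere by at most $\eps_j$. By Lemma \ref{one} and \eqref{eps}, when $r_j<1$ this changes $\Theta$ by at most
$$
\omega_j=e_j+\Big(4\pi r_j+\frac{32\pi T}{|\log r_j|}\Big)^{1/2}+2\sqrt\pi\,r_j,
$$
where the last term accounts for $P$ itself. Thus every $\theta\in[\eta,\Theta_*-\eta]$ is within $\omega_j$ of $\Theta(U[v_j^\cA])$ for some $\cA\subset\cP_j$, and $\omega_j\to0$. Along a subsequence with $j\equiv2\pmod3$ and $\theta_j\to\theta$, the choice of $\cA_j$ gives $\Theta(U_j)\to\theta$. Any limit point of this subsequence proves (c).

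\begin{itemize}\item{\it Proof of} (d).\end{itemize}
By the spectral theorem, $U_j$ and $\nabla U_j$ extend to holomorphic $L^2$-valued functions on $\{{\rm Re}\,t>0\}$, bounded by $\|v_j\|$ and $\|\nabla v_j\|$ respectively. By Montel's theorem, for every $u\in\cM$ both $u$ and $\nabla u$ are weakly holomorphic there, hence holomorphic. This proves the first assertion.

Let $u\ne u^*$. Bounded functions are dense in $H^1(G)$, so there is a bounded $\phi\in H^1(G)$ for which the analytic function
$$
I(t)=\int_G(\partial_tu\,\phi+\nabla u\cdot\nabla\phi)\,dx
$$
does not vanish identically. It suffices to show that $I(t)=0$ whenever the slope at $u(t)$ is finite.

Let $\chi\in H^1(G)$ be bounded, and extend it by zero to the obstacles. Its discontinuity set lies in $\Gamma$ up to a null set. Therefore
$$
F_0(u(t)+s\chi)\le F_0(u(t))+2s\int_G\nabla u(t)\cdot\nabla\chi+s^2\|\nabla\chi\|^2 .
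$$
Letting $s\to0^\pm$, we get $2|\int_G\nabla u(t)\cdot\nabla\chi|\le|\partial F_0|(u(t))\,\|\chi\|$. If the slope is finite, there is then $q\in L^2(G)$ such that $\int_G\nabla u(t)\cdot\nabla\chi=\int_Gq\chi$ for all such $\chi$. Taking $\chi\in C_c^\infty(G)$ and using (a), we find $q=-\partial_tu(t)$. Taking $\chi=\phi$ gives $I(t)=0$.
\end{proof}

The Neumann problem can be violated even if the datum is smooth outside the discs.

\begin{theorem}\label{smooth}
Under the assumptions of Theorem \ref{main}, there are discs $D_i$ and a set $C$ as in that theorem, and $h\in C_c^\infty(\Om)$, with the following property. Let $u_0=2$ on $\bigcup_iD_i$ and $u_0=h$ on $G$. Then $\cL(u_0)$ contains a curve $u$ satisfying {\rm(a)} and
$$
\|u-e^{t\Delta_\Om}f\|_T\le\eta,\qquad\text{whereas}\qquad\|u^*-f\|_T\le\eta .
$$
In particular $u\ne u^*$.
\end{theorem}

\begin{proof}
Repeat the construction with $\eps_j=0$ and $\cA_j=\emptyset$ for all $j$. Then $h_j=h_0$, and $v_j=g_j$ is a regular datum. The proofs of (a) and of \eqref{open} are unchanged. As in the proof of (b), the flows $e^{t\Delta_{G_j'}}h_0$ converge on $G$ to $e^{t\Delta_G}h_0$, and they stay within $7\lambda$ of $f$ in $L^2(G_j')$ for $t\le T$. This gives the estimate for $u^*$.
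\end{proof}

\begin{remark}
Non-uniqueness occurs with arbitrarily short cracks. Let $f\in C^\infty(\overline\Om)$ be non-constant, with $0\le f\le1$ and $\partial_\nu f=0$, and suppose that $f$ vanishes on a small disc $E$. Start the construction from $h_0=f$, from the beads of one necklace in $E$, and from $\phi_0=\zeta$, with $\|\phi_0-1_E\|<\lambda$. Then $\Hu(\Gamma)\le4\pi^3\,{\rm rad}\,E$, and $\|\nabla u_0\|^2\le\|\nabla f\|^2+\lambda$.

When all the gates are closed, (I2) and the symmetry of the semigroup show that $\int_{G_j'}U_j(t)\phi_j$ changes by $O(\lambda)$ on $[0,T]$. Hence $\int_Eu^*(T)=O(\lambda)$. On the other hand, \eqref{open} gives a limit $u$ with $\int_Eu(T)=\int_Ee^{T\Delta_\Om}f+O(\lambda)$. The last integral is positive, so $u\neq u^*$ for small $\lambda$.
\end{remark}

\section{Gradient flow for the Mumford-Shah functional}

Given $w\in\cB$ and $\delta>0$, set $w_0=w$, and for $i\ge1$ let $w_i$ be a minimizer of $F_{1/\delta,w_{i-1}}$ in $SBV(\Om)$. Minimizers exist, and they belong to $\cB$ by truncation. Let $\cS^{MS}_\delta(w)$ be the set of the piecewise affine interpolations of all the sequences $i\delta\mapsto w_i$ obtained in this way. The limits of this scheme are minimizing movements in the sense of \cite{Amb,Mor}.

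\begin{prop}\label{euler}
The scheme $(\cS_\delta^{MS})$ is admissible.
\end{prop}

\begin{proof}
Let $v$ be a regular datum, with discs $D$ and complement $G$, and let $T,\eta>0$. We first identify the discrete evolution of $v$, by the argument of \cite[Theorem 5.1]{Mor}.

Define $v_i=c_D$ on each $D$ and $v_i=(I-\delta\Delta_G)^{-i}v$ on $G$. For $i\ge1$, on $G$ we have
$$
\frac{v_i-v_{i-1}}\delta=\Delta v_i=(I-\delta\Delta_G)^{-i}\Delta v .
$$
By the maximum principle, $|\Delta v_i|\le\|\Delta v\|_\infty$ on $G$. The $W^{2,p}$ estimates then bound $v_i$ in $W^{1,\infty}(G)$, independently of $i$ and $\delta$. The interpolations are thus equi-Lipschitz on $\overline G\times[0,T+1]$. They converge in $L^2$ to $e^{t\Delta_G}v$, and hence they converge uniformly.

By property iii) of regular data, there is $S>0$ such that, for small $\delta$ and $i\delta\le T+1$, the jump of $v_i$ exceeds $S$ on every circle. Theorem \ref{morini} now shows that, for small $\delta$ and $i\delta\le T+1$, the function $v_i$ is the unique minimizer of $F_{1/\delta,v_{i-1}}$. Moreover, for small $\delta$, the interpolation of $(v_i)$ is within $\eta/2$ of $U[v]$ on $[0,T]$.

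Fix such a $\delta<1$. Let $w^k\to v$ in $\cB$, and let $(w_i^k)_i$ be any discrete evolution starting from $w^k$. We claim that $w_i^k\to v_i$ whenever $i\delta\le T+1$. Suppose that this holds for $i-1$. Comparison with the zero function gives $F_0(w_i^k)\le4|\Om|/\delta$, so $(w_i^k)_k$ is precompact in $L^2$. By lower semicontinuity of $F_0$ and continuity of the fidelity term, each limit point minimizes $F_{1/\delta,v_{i-1}}$. It therefore equals $v_i$, which proves the claim. Since only finitely many steps are involved, the radius $\rho$ of Definition \ref{adm} exists.
\end{proof}

\begin{theorem}\label{MM}
Theorems \ref{main} and \ref{smooth} hold for the minimizing movements of $F_0$ in $\Om$. For every $n\ge3$, the same data and curves, regarded as functions on $\Om\times(0,1)^{n-2}$ independent of the last variables, are data of finite energy and minimizing movements for the $n$-dimensional functional. In particular, in every dimension $n\ge2$ there is a bounded datum of finite energy with a continuum of minimizing movements, no two of which agree on an interval of time.
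\end{theorem}

\begin{proof}
The planar statement follows from Proposition \ref{euler}. Let $n\ge3$ and $Q=(0,1)^{n-2}$, and let $g\in\cB$ be regarded as a function of $(x,y)\in\Om\times Q$. If $v\in SBV(\Om\times Q)$ has finite energy, then $v(\cdot,y)\in SBV(\Om)$ for a.e. $y$. By slicing and the coarea formula,
$$
F_{\beta,g}(v)=\int_QF_{\beta,g}(v(\cdot,y))\,dy
+\int_{\Om\times Q}|\nabla_yv|^2+\int_{S_v}(1-|\nu_x|)\,d{\cal H}^{n-1},
$$
where $\nu_x$ is the component in $\R^2$ of the unit normal to $S_v$. The last two terms are nonnegative, and they both vanish only if $D_yv=0$. The minimizers in $\Om\times Q$ are therefore exactly the planar minimizers, extended independently of $y$. By induction the discrete evolutions coincide, and so do their limits.
\end{proof}

\end{document}
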